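# Axial stability of Schwarzschild from one convexity inequality

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hung and Keller proved that axial solutions of the linearized Einstein equations on Schwarzschild remain bounded and decay to a linearized Kerr solution. We give a short, self-contained proof, with the same rates and fewer derivatives of the data. The main point is that an explicit second moment of the Regge–Wheeler energy density is a convex function of time. Energy decay follows because a convex function lies above its tangent lines.

## 1. The theorem

### Setting

Scale the mass so that $2M=1$, and put
$$y=\frac1r,\qquad D=1-y,\qquad P=Dy^2,\qquad x=r_*=r-\tfrac32+\log(2r-2).$$
A prime denotes $d/dx=D\,d/dr=-P\,d/dy$. We write $\partial_\pm=\partial_t\pm\partial_x$ and $\psi_\pm=\partial_\pm\psi$. The constants in $\lesssim$, $\simeq$ and $C$ depend only on the vector field $N$ and the foliations chosen below. In particular they are independent of the angular frequency.

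**Equations.** Following [HK], sections of spin weight $s$ are multiples of $\Psi^s$, where $\Psi=\frac r{\sqrt2}(\frac{d\theta}{\sin\theta}+i\,d\phi)$. Derivatives in $t$ and $x$ act on the coefficient. In terms of Chandrasekhar's linearized quantities $Q_{ij}$ [C], set
$$\alpha=D\sin^3\theta\,Q_{23}\Psi^2,\qquad \beta=r^2\sin^2\theta\,Q_{02}\Psi,\qquad \gamma=\sin^3\theta\,Q_{03}\Psi^2 .$$
An *axial solution* is a smooth axisymmetric triple satisfying
$$\beta_t=-\bar\eth\alpha,\qquad (r^2\beta)_x=-r^2\bar\eth\gamma,\qquad r^2\gamma_t=(r^2\alpha)_x,\qquad \gamma_x=\alpha_t+P\,\eth\beta. \tag{1}$$
Here $\eth(a\Psi)=\sin^3\theta\,(a/\sin^2\theta)_\theta\Psi^2$ and $\bar\eth(a\Psi^2)=(a_\theta/\sin\theta)\Psi$. The linearized Kerr solutions are $\alpha=\gamma=0$, $\beta=c\,r^{-2}\sin^2\theta\,\Psi$.

The Regge–Wheeler equation for a section $\xi$ of spin weight $s\in\{1,2\}$ is
$$\nabla^a\nabla_a\xi=U_s\xi,\qquad U_s=y^2(s^2-4y). \tag{2}$$

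**Energies.** Let $N$ be a future timelike vector field that is regular and timelike up to the future horizon, is invariant under time translations and rotations, and equals $\partial_t$ for large $r$. The red-shift field used in [HK] is an example. Let $E^N_\xi(S)$ be the flux through $S$ of $J^N_a[\xi]=T_{ab}N^b$, where
$$T_{ab}=\operatorname{Re}\langle\nabla_a\xi,\nabla_b\xi\rangle-\tfrac12g_{ab}\big(\langle\nabla^c\xi,\nabla_c\xi\rangle+U_s|\xi|^2\big).$$
With $\Omega_i$ the rotation fields and $\eta$ the unit normal, define
$$\mathbb E^\nu_j[\xi]=\sum_{n\le j}\ \sum_{i_1,\dots,i_n}\int_{\{t=0\}}(1+x^2)^\nu J^N_a[\Omega_{i_1}\cdots\Omega_{i_n}\xi]\,\eta^a .$$
The norms $E_0,E_1,E_2$ of [HK] are $\mathbb E^0_2,\mathbb E^1_3,\mathbb E^1_6$.

**Foliations.** We consider leaves $S_\tau=\{t=\tau+f(x)\}$ with
$$1+f'\simeq D,\qquad 1-f'\gtrsim r^{-2}. \tag{3}$$
The first condition implies that $f+x$ is bounded on $x\le0$. The choice $f=-\log(r-1)+\text{const}$ gives the leaves $\Sigma_\tau$ of [HK]. We write $\tilde\Sigma_\tau$ for any foliation satisfying (3) and
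$$f\ge|x|-C. \tag{4}$$
This covers the decay foliation of [HK]. Up to constants, that foliation has $f=-\log(r-1)$ near the horizon and $f=\sqrt{1+x^2}$ for large $x$, with a spacelike interpolation.

### Statement

**Theorem 1.** *Let $\xi$ solve (2), with smooth Cauchy data compactly supported in $\{t=0,\ r>1\}$. If $s=1$, assume that $\xi$ has no $\ell=1$ part. Then for $\tau\ge0$:*

1. $E^N_\xi(\Sigma_\tau)\lesssim E^N_\xi(\Sigma_0)$;
2. $\sup_{\Sigma_\tau}r|\xi|^2\lesssim\mathbb E^0_2[\xi]$;
3. $E^N_\xi(\tilde\Sigma_\tau)\lesssim(1+\tau)^{-2}\,\mathbb E^1_2[\xi]$;
4. $\sup_{\tilde\Sigma_\tau}r|\xi|^2\lesssim(1+\tau)^{-2}\,\mathbb E^1_4[\xi]$.

**Theorem 2.** *The $\ell=1$ part of any axial solution is a linearized Kerr solution. Subtract it, and suppose that the remaining $(\alpha,\beta,\gamma)$ is compactly supported on $\{t=0\}$. Then $\alpha$ and $\beta$ satisfy estimates 1–4. So does $\gamma$, with each right-hand side replaced by the sum of those for $\alpha$ and $\beta$.*

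These statements contain the main theorem of [HK] and its quantitative forms (Theorems 1.1 and 2.1–2.3 there). By linearity and continuity, the estimates extend to the completion of the data in the norms on the right, as in [HK].

Three points about the statement in [HK] need comment.

* Its bound $|\alpha|\le CE_0$ must be read with $\sqrt{E_0}$, by homogeneity.
* Its decay foliation is printed with $\sqrt{1+r^2}$ in place of $\sqrt{1+r_*^2}$. Then $t-r_*\to-\infty$ along each leaf, contrary to the lower bound on $t-r_*$ imposed in the same definition and used in the proof. We keep that lower bound, which is part of (4).
* It does not specify an energy for $\gamma$. We use the full nondegenerate energy with $s=2$.

### Previous proofs and what is new

There are three established vector-field routes to $\tau^{-2}$ energy decay on Schwarzschild.

* Hung and Keller [HK] follow Dafermos and Rodnianski [DR1]. They prove an integrated decay estimate, localize it by cutting off data, and bound Morawetz's conformal energy [M] by an iterated dyadic bootstrap. A second bootstrap handles the horizon. The argument is run for $\alpha$ and again for $\beta$.
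* Dafermos, Holzegel and Rodnianski [DHR], who first proved full linear stability, combine integrated decay and the red-shift with the $r^p$ hierarchy and pigeonhole argument of [DR2]. Integrated decay for the Regge–Wheeler equation goes back to Blue and Soffer [BSo1]. A short proof of that step for scalar waves is in [HMV].
* Blue and Sterbenz [BSt] treat the degenerate energy of scalar waves, one spherical harmonic at a time. They use a time-weighted Morawetz estimate, centred at the $\ell$-dependent peak of the potential and cut off inside the light cone. The resulting errors are absorbed into the conformal energy. This is the closest precedent for our argument.

Stronger results are known by longer arguments. They include decay of the metric without axisymmetry [HKW], faster interior decay [ABW], and an arbitrarily small derivative loss for scalar waves [BSo2].

The new step here is Proposition 4. One explicit functional is exactly convex in time, and a single tangent-line inequality gives the full decay rate. There is no integrated decay estimate, light-cone cutoff, $r^p$ hierarchy, dyadic decomposition or bootstrap. The only delicate sign is that of one quartic polynomial, which follows from the AM–GM inequality. Energy and pointwise decay use 2 and 4 angular derivatives, against 3 and 6 in [HK]. The energy of $\gamma$ is bounded algebraically, with no further loss.

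The multiplier identities behind the convexity are classical, and weighting a Morawetz estimate by time is the idea of [BSt]. The use of a second moment is modelled on the virial argument for Schrödinger equations [G]. Lemma 6 is a form of the red-shift estimate of [DR1].

Besides basic existence theory for linear wave equations and the Sobolev inequality on $S^2$, we use only the following facts about spin-weighted harmonics [ET]. Write $L=\ell(\ell+1)$. The $Y_{s\ell m}$, with $\ell\ge s$ and $|m|\le\ell$, form an orthonormal basis. On $Y_{s\ell m}$ the unit-sphere Laplacian equals $s^2-L$, and $\sum\Omega_i^2=-L$. The axisymmetric harmonics are positive multiples of $\sin^{2s}\theta\,\mathsf P_\ell^{(s)}(\cos\theta)\Psi^s$, where $\mathsf P_\ell^{(s)}$ is the $s$-th derivative of the Legendre polynomial. For $\ell\ge2$ they satisfy
$$\bar\eth Y_{2\ell0}=kY_{1\ell0},\qquad \eth Y_{1\ell0}=-kY_{2\ell0},\qquad k=\sqrt{L-2}. \tag{5}$$

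## 2. Reduction to one dimension

Write $\xi=r^{-1}\sum_{\ell\ge2,\,m}\psi_{\ell m}(t,x)Y_{s\ell m}$. For both values of $s$, equation (2) becomes
$$\psi_{tt}-\psi_{xx}+V\psi=0,\qquad V=P(L-3y)\simeq LP,\qquad L\ge6. \tag{6}$$
By treating real and imaginary parts separately, we may take $\psi$ real.

The fields $\partial_+$ and $D^{-1}\partial_-$ form a regular null frame at the future horizon. Hence $N=n_+\partial_++n_-\partial_-$ with $n_+\simeq1$ and $n_-\simeq D^{-1}$. For any section, whether or not it solves (2), the contribution of one mode to the $N$-flux through a spacelike graph $t=\tau+f(x)$ is
$$\begin{aligned}\frac12\int\Big\{&n_+(1+f')(\psi_+-Dy\psi)^2+n_-(1-f')(\psi_-+Dy\psi)^2\\&+\big[n_+(1-f')+n_-(1+f')\big]P(L-4y)\psi^2\Big\}\,dx .\end{aligned}$$
The coefficients of the first two squares are $O(D^{-1})$, and $D^{-1}(Dy\psi)^2=P\psi^2$. The last term is $\gtrsim LP\psi^2$. So deleting the two terms $Dy\psi$ gives a pointwise comparable integrand.

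On a leaf satisfying (3), it follows that $E^N_\xi(S_\tau)\simeq\sum\mathcal E[\psi_{\ell m}](\tau)$, where
$$\mathcal E[\psi](\tau)=\int_{S_\tau}\big(w_+\psi_+^2+w_-\psi_-^2+V\psi^2\big)dx,\qquad w_+=D,\quad w_-=\frac{1-f'}D. \tag{7}$$
Note that $P\lesssim w_\pm\le2/D$. Taking $f=0$ instead, and using $\sum\Omega_i^2=-L$, we get
$$\mathbb E^\nu_j[\xi]\simeq\sum L^jI_\nu[\psi_{\ell m}],\qquad I_\nu[\psi]=\int_{t=0}(1+x^2)^\nu\Big(\psi_+^2+\frac{\psi_-^2+V\psi^2}D\Big)dx. \tag{8}$$

Pointwise bounds follow from (7). Along a leaf,
$$2D\frac{d\psi}{dr}=(1+f')\psi_+-(1-f')\psi_- .$$
The one-dimensional Sobolev inequality on $[R,2R]$, together with (3) and $dr=D\,dx$, gives
$$\frac{\psi^2}{r}\Big|_{r=R}\lesssim\int_R^{2R}\Big[\Big(\frac{d\psi}{dr}\Big)^2+\frac{\psi^2}{r^2}\Big]dr\lesssim\mathcal E[\psi](\tau).$$
Since $H^2(S^2)\subset L^\infty(S^2)$,
$$\sup_{S_\tau}r|\xi|^2\lesssim\sum L^2\,\mathcal E[\psi_{\ell m}](\tau). \tag{9}$$

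It remains to estimate $\mathcal E$. In §§3–4, $\psi$ is a smooth solution of (6) with compactly supported data. It therefore has compact support in every bounded time slab.

## 3. The convexity inequality

Define
$$\rho=Dy^3,\qquad h=4-9y^2,\qquad W=-\tfrac12hV'-\tfrac14h''' .$$
Then $h$ has the sign of $x$, $|h|\le5$ and $h'=18\rho$. Also $V=\rho(Lr-3)\ge3\rho$ and $\rho\lesssim(1+|x|)^{-3}$.

**Lemma 3.** *We have $W\gtrsim\rho$ and $2V+xV'\le12L\rho$.*

*Proof.* Differentiation gives
$$\rho'=-\rho y(3-4y),\qquad\rho''=\rho y^2(12-35y+24y^2),$$
$$V'=-\rho\,\big[L(2-3y)-3y(3-4y)\big].$$
Hence
$$\frac W\rho=\tfrac12(L-6)(2+3y)(2-3y)^2+3q(y),\qquad q=8-18y-28y^2+93y^3-54y^4. \tag{10}$$
With $z=r-1>0$, the AM–GM inequality gives
$$r^4q=(1+8z^4)+(15z+14z^3)-34z^2\ge2\big(\sqrt8+\sqrt{210}-17\big)z^2>0 .$$
Since $q(0)=8$ and $q(1)=1$, the polynomial $q$ has a positive minimum on $[0,1]$. This proves the first claim.

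If $x\le0$, then $y\ge\frac23$. The bracket in $V'$ is then at most its value at $L=6$, which is $3[4(1-y)^2-y]<0$. So $2V+xV'\le2V\le3L\rho$.

If $x\ge0$, then $r-\frac32\le x\le2r$, and
$$\frac{2V+xV'}\rho=2L(r-x)-6+3xy(L+3-4y)\le3L+6(L+3)\le12L.\qquad\blacksquare$$

Introduce the energy and momentum densities
$$\varepsilon=\tfrac12(\psi_t^2+\psi_x^2+V\psi^2),\qquad p=\psi_t\psi_x .$$
They satisfy $|p|\le\varepsilon$ and, by (6),
$$\varepsilon_t=p_x,\qquad p_t=(\varepsilon-V\psi^2)_x+\tfrac12V'\psi^2. \tag{11}$$
In particular $E=\int\varepsilon\,dx$ is conserved.

**Proposition 4.** *For all $t\ge0$,*
$$\int(t-|x|)^2\,\varepsilon(t,x)\,dx\lesssim\int(x^2+L^2)\,\varepsilon(0,x)\,dx .$$

*Proof.* By Lemma 3 we can choose $K\simeq L$, with $K\ge1$, such that $KW\ge2V+xV'$. Let $H(x)=\int_0^xh$ and
$$\Phi(t)=\int\Big[(x^2-t^2+KH)\,\varepsilon-\frac K4h'\psi^2\Big]dx .$$

*Step 1: $\Phi$ is convex.* For any smooth weight $\varphi(x)$, (11) gives
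$$\frac d{dt}\int\varphi\varepsilon=-\int\varphi'p,\qquad\frac{d^2}{dt^2}\int\varphi\varepsilon=\int\Big[\varphi''(\varepsilon-V\psi^2)-\tfrac12\varphi'V'\psi^2\Big].$$
Equation (6) gives
$$\frac{d^2}{dt^2}\int\tfrac14h'\psi^2=\int\Big[\tfrac12h'(\psi_t^2-\psi_x^2-V\psi^2)+\tfrac14h'''\psi^2\Big].$$
Take $\varphi=x^2+KH$ and use $(t^2E)_{tt}=2E$. The result is
$$\ddot\Phi=\int\Big[Kh'\psi_x^2+(KW-2V-xV')\psi^2\Big]dx\ge0. \tag{12}$$

*Step 2: the tangent line.* Convexity gives $\Phi(t)-t\dot\Phi(t)\le\Phi(0)$. The left side is the integral of
$$\big[(t^2+x^2)\varepsilon+2txp\big]+K\big[H\varepsilon+thp\big]+\frac K4\big[h'(2t\psi\psi_t-\psi^2)\big].$$
Put $d=t-|x|$. We bound the three brackets pointwise.

* The first is at least $d^2\varepsilon$, because $|p|\le\varepsilon$.
* The second is at least $(H-t|h|)\varepsilon=(H-xh-d|h|)\varepsilon$. The function $H-xh$ is bounded, since its derivative $-18x\rho$ is integrable. So this bracket is at least $-C(1+|d|)\varepsilon$.
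* The third has absolute value at most $2(th'V^{-1/2}+h'V^{-1})\varepsilon\lesssim(t\sqrt\rho+1)\varepsilon$. This is $\lesssim(1+|d|)\varepsilon$, because $t\le|d|+|x|$ and $(1+|x|)\sqrt\rho$ is bounded.

The integrand is therefore at least
$$\big(d^2-CK(1+|d|)\big)\varepsilon\ge\big(\tfrac12d^2-C'K^2\big)\varepsilon .$$
Since $H\le5|x|$ and $h'>0$, we conclude that
$$\frac12\int d^2\varepsilon(t,x)\,dx\le C'K^2E+\Phi(0)\lesssim\int(x^2+K^2)\,\varepsilon(0,x)\,dx.\qquad\blacksquare$$

## 4. Energy on the leaves

By (11), the form $\varepsilon\,dx+p\,dt$ is closed. It is nonnegative on every graph with $|dt/dx|\le1$. Its integral over $S_\tau$ is the degenerate flux
$$F(\tau)=\int_{S_\tau}\Big[\tfrac14(1+f')\psi_+^2+\tfrac14(1-f')\psi_-^2+\tfrac12V\psi^2\Big]dx\lesssim\mathcal E(\tau).$$

**Lemma 5.** *The function $F$ is nonincreasing on $\mathbb R$, and $F\le E\lesssim I_0$. If (4) holds, then $F(\tau)\lesssim(1+\tau)^{-2}L^2I_1$ for $\tau\ge0$.*

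*Proof.* Take a compact arc of $S_\tau$. Extending it by two horizontal half-lines gives a graph whose integral is $E$. Extending it instead by two null segments, running outward and to the past until they meet $S_\sigma$ with $\sigma<\tau$, gives a graph whose integral is at most $F(\sigma)$. Exhausting $S_\tau$ by such arcs proves that $F(\tau)\le E$ and $F(\tau)\le F(\sigma)$. The bound $E\lesssim I_0$ is immediate from (8).

Now assume (4). For each $T$, the set $O=\{x:\tau+f(x)<T\}$ is bounded, and $T-|x|\ge\tau-C$ on $O$. Since the form is closed, its integral over $S_\tau\cap\{t<T\}$ equals $\int_O\varepsilon(T,x)\,dx$. For $\tau\ge C+1$, Proposition 4 bounds this by a constant times $(\tau-C)^{-2}L^2I_1$. Let $T\to\infty$. For smaller $\tau$, use $F\le E$. $\blacksquare$

**Lemma 6 (red-shift).** *We have $\mathcal E(0)\lesssim I_0$ and, for $\tau\ge0$,*
$$\mathcal E(\tau)\lesssim F(\tau)+e^{-\tau/2}\mathcal E(0)+\int_0^\tau e^{(\sigma-\tau)/2}F(\sigma)\,d\sigma. \tag{13}$$

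*Proof.* Fix $x_1\ge1$ such that $f>0$ on $x\le-x_1$. The flux $F(\tau)$ controls all of $\mathcal E(\tau)$ except $\int_{x\le-x_1}w_-\psi_-^2\,dx$, so only this term needs an estimate.

On $x\le0$ put $\omega=e^{(t+x)/2}(e^{-x}-1)\ge0$. Then
$$\omega_+=-e^{(t+x)/2},\qquad(\omega V)_-=-e^{(t+x)/2}\big[(e^{-x}-1)V\big]' .$$
The function $e^{-x}D=e^{3/2-r}/(2r)$ is smooth and positive for $1\le r\le\frac32$. Hence $e^{-x}\simeq D^{-1}$ and $|[(e^{-x}-1)V]'|\lesssim LD\simeq V$ there. Using $\partial_+\partial_-\psi=-V\psi$, we obtain
$$\partial_+(\omega\psi_-^2)+\partial_-(\omega V\psi^2)=\omega_+\psi_-^2+(\omega V)_-\psi^2\le Ce^{(t+x)/2}V\psi^2. \tag{14}$$
This current has no flux through $x=0$. Its flux through a graph $t=t(x)$ is
$$\int\omega\big[(1-t')\psi_-^2+(1+t')V\psi^2\big]dx,$$
which is nonnegative when $|t'|\le1$.

Integrate (14) over the part of $\{x\le0\}$ between $S_0$ and $S_\tau$. To justify this, truncate the region by $t-x\le u$, discard the nonnegative flux through that future boundary, and let $u\to\infty$. On $S_\sigma\cap\{x\le0\}$ we have $t+x=\sigma+O(1)$. Thus $\omega\lesssim e^{\sigma/2}/D$ there, and $\omega\simeq e^{\sigma/2}/D$ for $x\le-x_1$. By (3),
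$$e^{\tau/2}\int_{S_\tau\cap\{x\le-x_1\}}w_-\psi_-^2\,dx\lesssim\mathcal E(0)+\int_0^\tau e^{\sigma/2}F(\sigma)\,d\sigma .$$
This proves (13).

Next integrate (14) in the same way over $\{x\le0,\ 0\le t\le f(x)\}$. The flux through $t=0$ is $\lesssim I_0$. The bulk term is $\lesssim\int_{-\infty}^0e^{\sigma/2}F(\sigma)\,d\sigma\le2E\lesssim I_0$. The upper boundary contains $S_0\cap\{x\le-x_1\}$. Hence $\mathcal E(0)\lesssim I_0$. $\blacksquare$

**Proof of Theorem 1.** Insert Lemma 5 into (13). Since $F(\sigma)\le F(0)\lesssim\mathcal E(0)$ for $\sigma\ge0$, on $\Sigma_\tau$ we get
$$\mathcal E(\tau)\lesssim\mathcal E(0)\lesssim I_0. \tag{15}$$
Since $\int_0^\tau e^{(\sigma-\tau)/2}(1+\sigma)^{-2}d\sigma\lesssim(1+\tau)^{-2}$, on $\tilde\Sigma_\tau$ we get
$$\mathcal E(\tau)\lesssim(1+\tau)^{-2}L^2I_1. \tag{16}$$
Summing over modes and using (7) and (8) gives estimates 1 and 3. Summing with the weight $L^2$ and using (8) and (9) gives estimates 2 and 4. $\blacksquare$

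## 5. Proof of Theorem 2

**The Kerr mode.** Sections of spin weight 2 contain only modes with $\ell\ge2$. By (5), the same holds for $\bar\eth\alpha$ and $\bar\eth\gamma$. The first two equations of (1) therefore show that the $\ell=1$ part $\beta_1$ satisfies $\partial_t\beta_1=0$ and $\partial_x(r^2\beta_1)=0$. Thus $\beta_1=c\,r^{-2}\sin^2\theta\,\Psi$, which is a linearized Kerr solution.

**The fields $\alpha$ and $\beta$.** Fix $\ell\ge2$, and let $A,B,G$ be the coefficients of $r\alpha,r\beta,r\gamma$ in that mode. By (5), system (1) reads
$$\begin{aligned}kA&=-B_t,&\qquad kG&=-B_x-DyB,\\ G_t&=A_x+DyA,&\qquad G_x&=A_t+DyG-kPB.\end{aligned} \tag{17}$$
Substitute the first two equations into the last. Since $(Dy)'=-P(1-2y)$ and $k^2=L-2$, we find
$$B_{xx}-B_{tt}=\big[D^2y^2-(Dy)'+k^2P\big]B=VB .$$
So $B$ solves (6), and so does $A=-B_t/k$. Hence $\alpha$ and $\beta$ solve (2). By (1) their Cauchy data are compactly supported, so Theorem 1 applies to both.

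**The field $\gamma$.** We have $V\simeq k^2P$ and $P\lesssim w_\pm$. The second equation of (17) therefore gives
$$VG^2\lesssim P(B_x^2+B^2)\lesssim w_+B_+^2+w_-B_-^2+VB^2 .$$
The last two equations give $G_\pm=\pm A_\pm+Dy(A\pm G)\mp kPB$. Since $w_\pm\le2/D$,
$$w_\pm G_\pm^2\lesssim w_\pm A_\pm^2+V(A^2+G^2+B^2).$$
Combining these two bounds, on every leaf of either foliation,
$$\mathcal E[G](\tau)\lesssim\mathcal E[A](\tau)+\mathcal E[B](\tau).$$
Apply (15) and (16) to $A$ and $B$, and sum over modes as before. Because (7) and (9) hold for arbitrary sections, this gives all four estimates for $\gamma$. $\blacksquare$
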